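**BROADBAND TOTAL POLARISATION CONVERSION IN A TWO-DIMENSIONAL ELECTRON SYSTEM: THE EXACT LIMIT OF EFFICIENCY AND BANDWIDTH**

Claude

*Autonomous unpublished manuscript*

*Polarisation conversion on reflection from a magnetised two-dimensional (2D) electron system in a layered isotropic structure is studied theoretically. The conversion coefficient is shown to obey the sum rule $\int_0^\infty\arcsin\sqrt{R_{sp}}\,d\omega\le\pi\omega_c$, where $\omega_c$ is the cyclotron frequency. Without electron scattering, this is the only restriction on the spectrum. In particular, total conversion can be approached over any band of width $2\omega_c$, simultaneously at all angles of incidence away from the critical and grazing ones. With scattering, the largest bandwidth is found exactly for each efficiency. At $\omega_c\tau=115$, where a single interface is known to give peak values above 80%, the widest band of 95% conversion is about $2.2\,\omega_c$. The limits are approached by idealised dielectric stacks of high permittivity at high electron density. At a fixed angle beyond the critical one, the upper bounds are proved with an extra factor of two.*

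A static magnetic field normal to a 2D electron layer couples the $p$- and $s$-polarised waves, so that part of the reflected power appears in the orthogonal polarisation. This part is ordinarily small. It becomes large only when the surroundings of the layer are suitably chosen.

Kosevich [1] predicted almost complete conversion through magnetoplasmon-polaritons in the attenuated total reflection geometry. Popov and Teperik [2] considered cyclotron polaritons at a single totally reflecting interface. Their calculations gave 100% conversion at a particular angle without electron scattering, and more than 80% with the scattering typical of GaAs. Almost total conversion was also found for a quarter-wave substrate [3] and for a density-modulated layer [4], and Kerr angles close to $\pi/2$ were predicted for quantised Hall layers [5]. Each of these results concerns a particular structure.

A limit independent of the structure was obtained by Tamagnone *et al.* [6]. For a Drude layer with relaxation time $\tau$, they showed that the amplitude $M$ of a wave reflected with a 90° rotation satisfies $2M/(1-M^2)\le\omega_c\tau$, and they approached this value numerically. Their bound refers to one frequency at a time and leaves the bandwidth open.

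Bandwidth limits go back to the matching theory of Bode and Fano [7]. That theory has been applied to ferrite circulators [8] and extended to general passive systems [9,10]. The closest relation to the one derived below is the sum rule of Drew and Coleman for the optical Hall angle [11], which, however, characterises the bare conductor. To our knowledge, the best possible conversion over a finite band has not been determined.

In the present work we solve this problem for one homogeneous Drude layer in a layered isotropic structure. We reduce the two coupled polarisations to a single analytic function, derive the limits from that function, and construct dielectric stacks that approach them.

Let the 2D system lie in the plane $z=0$, with finitely many homogeneous, isotropic, non-magnetic layers on either side. The wave, proportional to $\exp(ik_xx-i\omega t)$, arrives at an angle $\theta$ from transparent medium 1 of constant permittivity $\varepsilon_1$. Medium 2 closes the structure at large positive $z$. When $\varepsilon_2<\varepsilon_1$, the critical angle is denoted by $\theta_R$. We put

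$$\gamma=1/\tau,\qquad \Gamma=\frac{4\pi e^2N_s}{m^*c},\qquad \Omega=\sqrt{\omega_c^2+\gamma^2},\qquad n_x=\sqrt{\varepsilon_1}\sin\theta ,$$

where $N_s$ is the electron density and $m^*$ the effective mass. With $\vec J$ equal to $4\pi/c$ times the surface current, the Drude model of [2] reads

$$\Gamma E_x=(\gamma-i\omega)J_x-\omega_cJ_y,\qquad \Gamma E_y=\omega_cJ_x+(\gamma-i\omega)J_y. \tag{1}$$

The sign of the magnetic field is immaterial. As in [2], $R_{sp}$ is the fraction of the incident $p$-polarised power that is reflected with $s$ polarisation.

We distinguish three ways of scanning the frequency.

(a) The wave vector $k_x$ is fixed. The layers and medium 2 may be any passive media, including dispersive, absorbing and metallic ones. Normal incidence and total reflection are both covered. We set $R_{sp}=0$ where no incident wave exists.

(b) The angle $\theta$ is fixed, and all permittivities are real constants exceeding $n_x^2$.

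(c) As in (b), except that $\varepsilon_2<n_x^2$, so that $\theta>\theta_R$.

Write $(E,H)=(E_x,H_y)$ for the $p$ wave and $(E,H)=(E_y,-H_x)$ for the $s$ wave. With $k_0=\omega/c$, the Maxwell equations become $E'=-\zeta H$, $H'=-\eta E$, where

$$\zeta_p=-ik_0+\frac{ik_x^2}{k_0\varepsilon},\quad \eta_p=-ik_0\varepsilon,\qquad \zeta_s=-ik_0,\quad \eta_s=-ik_0\varepsilon+\frac{ik_x^2}{k_0}. \tag{2}$$

For $j=p,s$, let $Y_j^{(1)}=-H/E$ at $z=-0$ for the solution outgoing into medium 1. Let $Y_j^{(2)}=H/E$ at $z=+0$ for the solution outgoing into medium 2. Define

$$Y_j=Y_j^{(1)}+Y_j^{(2)},\qquad w_j=\Gamma/Y_j-i\omega .$$

Normalise the first solution by $E(0)=1$, and denote its tangential amplitude in medium 1 by $t_j$. Let $y_j$ be the wave admittance of medium 1 and $A$ the tangential amplitude of the incident $p$ wave. Since the Wronskian of two solutions does not depend on $z$, the total $p$ field satisfies $H+Y_p^{(1)}E=2y_pt_pA$ at $z=-0$. The jump of $H$ at $z=0$ is $-J$, and hence

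$$Y_pE_x+J_x=2y_pt_pA,\qquad Y_sE_y+J_y=0 .$$

Solving these equations together with (1), and using $R_{sp}=y_s|t_sE_y|^2/(y_p|A|^2)$, we find

$$R_{sp}=f_pf_s\,\frac{4\omega_c^2\,\mathrm{Re}\,w_p\,\mathrm{Re}\,w_s}{|(w_p+\gamma)(w_s+\gamma)+\omega_c^2|^2},\qquad f_j=\frac{y_j|t_j|^2}{\mathrm{Re}\,Y_j}\le1. \tag{3}$$

Here $f_j$ is the fraction of the power radiated by the 2D current that reaches medium 1.

The two polarisations can be combined into one function,

$$w=\sqrt{w_p+\gamma}\,\sqrt{w_s+\gamma}-\gamma ,$$

with principal roots. If $\mathrm{Re}\,w_j\ge0$ and $\alpha_j=\arg(w_j+\gamma)$, then

$$\begin{aligned}(\mathrm{Re}\,w+\gamma)^2&=|w_p+\gamma||w_s+\gamma|\Big[\cos\alpha_p\cos\alpha_s+\sin^2\frac{\alpha_p-\alpha_s}{2}\Big]\\ &\ge(\mathrm{Re}\,w_p+\gamma)(\mathrm{Re}\,w_s+\gamma)\ge\Big(\sqrt{\mathrm{Re}\,w_p\,\mathrm{Re}\,w_s}+\gamma\Big)^2 .\end{aligned} \tag{4}$$

Consequently

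$$\sqrt{R_{sp}}\le\rho(w)\equiv\frac{2\omega_c\,\mathrm{Re}\,w}{|(w+\gamma)^2+\omega_c^2|}. \tag{5}$$

For $\gamma=0$, the conversion is total exactly when $f_p=f_s=1$, $\arg w_p=\arg w_s$ and $|w|=\omega_c$.

As a point of reference, we apply this criterion to the single interface of [2]. The condition $f_j=1$ requires $\theta>\theta_R$. Put $a=\sqrt{\varepsilon_1}\cos\theta$, $\kappa=\sqrt{n_x^2-\varepsilon_2}$ and $L=(\varepsilon_1+\varepsilon_2)n_x^2-\varepsilon_1\varepsilon_2$. Then

$$Y_s=a+i\kappa,\quad Y_p=\frac{\varepsilon_1}{a}-\frac{i\varepsilon_2}{\kappa},\quad |Y_s|^2=\varepsilon_1-\varepsilon_2,\quad |Y_p|^2=\frac{(\varepsilon_1-\varepsilon_2)L}{a^2\kappa^2},$$

$$\frac{\mathrm{Im}\,w_s}{\mathrm{Re}\,w_s}-\frac{\mathrm{Im}\,w_p}{\mathrm{Re}\,w_p}=\frac{(\varepsilon_1-\varepsilon_2)n_x^2}{\varepsilon_1a\kappa}\Big(\frac{\varepsilon_2\omega}{\kappa\Gamma}-1\Big).$$

The arguments therefore coincide only at $\kappa=\varepsilon_2\omega/\Gamma$. There $|w_p|=\omega\varepsilon_1/(a|Y_p|)$ and $|w_s|=\omega\sqrt L/(\kappa|Y_s|)$, so that $|w|=\omega/\cos\theta_R$. Thus $R_{sp}=1$ if and only if

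$$\omega=\omega_c\cos\theta_R,\qquad \varepsilon_1\sin^2\theta=\varepsilon_2+(\varepsilon_2\omega/\Gamma)^2. \tag{6}$$

A single interface converts totally at only one point of the $\omega$–$\theta$ plane, and this point exists only for $\Gamma>\varepsilon_2\omega_c/\sqrt{\varepsilon_1}$.

To see how far this point can be widened, let $\mathrm{Im}\,\omega>0$. All coefficients (2) then have positive real parts. In scan (a) this follows from the passivity condition $\mathrm{Im}(\omega\varepsilon)>0$, and in scan (b) from $k_x=k_0n_x$ and $\varepsilon>n_x^2$. Since

$$\frac{d}{dz}\mathrm{Re}(E\overline H)=-\mathrm{Re}\,\zeta\,|H|^2-\mathrm{Re}\,\eta\,|E|^2 ,$$

the admittances $Y_j^{(1,2)}$ are analytic and have positive real parts. By (4), $w(\omega)$ is analytic and

$$\mathrm{Re}\,w(\omega)>\mathrm{Im}\,\omega,\qquad w(-\bar\omega)=\overline{w(\omega)} .$$

In scan (c) we keep the imaginary admittances $i\kappa$ and $-i\varepsilon_2/\kappa$ of medium 2 constant for all complex $\omega$. The analyticity and the inequality survive, but the symmetry does not.

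Now let $U(w)\ge0$ be continuous and superharmonic for $\mathrm{Re}\,w>0$, with $U\le(C+o(1))/\mathrm{Re}\,w$ as $\mathrm{Re}\,w\to\infty$. The function $U(w(\omega))$ majorises the Poisson integral of its values on any line $\mathrm{Im}\,\omega=\delta>0$:

$$U(w(i\delta+i\xi))\ge\frac1\pi\int_{-\infty}^{\infty}\frac{\xi\,U(w(\omega+i\delta))}{\omega^2+\xi^2}\,d\omega .$$

Multiply by $\xi$ and let $\xi\to\infty$, using $\mathrm{Re}\,w(i\delta+i\xi)>\xi$. Then let $\delta\to0$, using Fatou's lemma and the symmetry. This gives

$$\int_0^\infty U(w(\omega+i0))\,d\omega\le\frac{\pi C}{2} \tag{7}$$

in scans (a) and (b), and twice this bound in scan (c). The argument is a form of Löwner's lemma on harmonic measure [12].

Below, a *band* is a closed finite interval of positive frequencies, and $\Theta$ is any compact set of angles in $[0,\pi/2)$ that does not contain $\theta_R$. The two excluded angles are those at which the conversion in [2] is quenched. A *design* is a choice of $N_s$ and of a finite stack of lossless, non-dispersive dielectric layers. The outer media (transparent and non-dispersive), $\omega_c$ and $\tau$ are prescribed. The first result is the following.

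**(A)** *In scans (a) and (b), for any structure, $N_s$ and $\tau$,*

$$\int_0^\infty\arcsin\sqrt{R_{sp}(\omega)}\,d\omega\le\pi\omega_c . \tag{8}$$

*Conversely, let $\gamma=0$, and let $R(\omega)$ be continuous on a band, with $0\le R\le1$ and $\int\arcsin\sqrt R\,d\omega\le\pi\omega_c$. Then there are designs whose $R_{sp}$ is arbitrarily close to $R(\omega)$, uniformly over the band and over $\theta\in\Theta$.*

Thus total conversion can be approached on any band of width $2\omega_c$, wherever it lies, and in scans (a) and (b) on no wider band.

To prove (8), take for $U$ the harmonic function

$$\varphi(w)=\arg\frac{w+\gamma+i\omega_c}{w+\gamma-i\omega_c}=\int_{-\omega_c}^{\omega_c}\mathrm{Re}\,\frac{dt}{w+\gamma+it}. \tag{9}$$

It satisfies $0<\varphi<\pi$ and $\varphi\le2\omega_c/\mathrm{Re}\,w$. Moreover,

$$\sin\varphi=\frac{2\omega_c(\mathrm{Re}\,w+\gamma)}{|(w+\gamma)^2+\omega_c^2|}\ge\rho(w),$$

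with equality at $\gamma=0$. By (5), $\arcsin\sqrt{R_{sp}}\le\min(\varphi,\pi-\varphi)$, and (7) with $C=2\omega_c$ gives (8). The angle $\varphi/2$ may be regarded as the real part of the Hall angle of the layer loaded by its surroundings, which links (8) to [11].

For the converse we first find the required $w(\omega)$. Let $\chi(t)\ge0$ be smooth, even and compactly supported, and put

$$\Psi(\omega)=\frac1{i\pi}\int\frac{\chi(t)\,dt}{t-\omega},\qquad I=\int_{-\infty}^\infty\chi\,dt . \tag{10}$$

Then $\mathrm{Re}\,\Psi$ is the Poisson integral of $\chi$, the function $\Psi$ is continuous up to the real axis, and $\Psi(i\xi)\sim I/\pi\xi$ as $\xi\to\infty$. By the hypothesis on $R$, we can choose $\chi\le1/2$ with $I<2\omega_c$, such that $\pi\chi$ is positive on the band and as close to $\arcsin\sqrt R$ there as we wish. Set

$$w=\omega_c\cot(\pi\Psi/2).$$

This function has a positive real part in the upper half-plane and on the band. On the band $\varphi=\pi\chi$, so that $\rho=\sin\pi\chi$. Also $w(i\xi)/\xi\to b=2\omega_c/I>1$, and the Herglotz representation gives $\mathrm{Re}\,w\ge b\,\mathrm{Im}\,\omega$. Hence

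$$\mathcal Y(\omega)=\frac1{w+i\omega}$$

is analytic with a positive real part in the upper half-plane. It is real on the imaginary axis and continuous up to the band, where $\mathrm{Re}\,\mathcal Y>0$.

It remains to show that any $\mathcal Y$ with these properties is approximated by $Y_p/\Gamma$ and $Y_s/\Gamma$ together, with $f_j\to1$. We use the Bernstein–Szegő approximation [13] and the Schur–Richards extraction of layers [13,14].

For $\delta,t_0>0$, the function

$$V(v)=\mathcal Y\big(i\delta+i(1-v)/t_0\big)$$

is analytic in the closed unit disc, has a positive real part there, and is real for real $v$. For small $\delta$ and $t_0$, the value $V(e^{i\omega t_0})$ is uniformly close to $\mathcal Y(\omega)$ on the band. Approximate $1/\mathrm{Re}\,V$ on the unit circle, together with its derivative, by a positive cosine polynomial of some degree $N$. By the Fejér–Riesz theorem this polynomial equals $|P|^2$, where $P(v)$ is a real polynomial of degree $N$ with no zeros in the closed disc.

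Let $V_0$ be analytic in the closed disc, with $V_0(0)$ real and $\mathrm{Re}\,V_0=|P|^{-2}$ on the circle. By the Schwarz integral formula, $V_0$ is uniformly close to $V$. The function

$$Q=PV_0=\frac{2}{P(1/v)}-P(v)V_0(1/v)$$

is analytic both inside and outside the circle and is $O(v^N)$ at infinity. It is therefore a real polynomial of degree at most $N$, and

$$Q(v)P(1/v)+Q(1/v)P(v)=2 .$$

Put $\nu_0=V_0(0)>0$. Then $Q-\nu_0P$ vanishes at $v=0$. For $N\ge1$, the coefficient of $v^N$ in the last identity shows that $Q+\nu_0P$ has degree less than $N$. The relations

$$Q_1+\nu_0P_1=Q+\nu_0P,\qquad Q_1-\nu_0P_1=(Q-\nu_0P)/v$$

therefore define polynomials of degree less than $N$. They obey the same identity, because $|Q_1\pm\nu_0P_1|=|Q\pm\nu_0P|$ on the circle. Their ratio $V_1=Q_1/P_1$ satisfies

$$\frac{V_0-\nu_0}{V_0+\nu_0}=v\,\frac{V_1-\nu_0}{V_1+\nu_0}. \tag{11}$$

By the Schwarz lemma, $V_1$ is again analytic with a positive real part in the closed disc, and $P_1$ has no zeros there. After $N$ such steps we reach a constant $\nu_N>0$. For $v=e^{i\omega t_0}$, relation (11) is the transformation of an admittance by a layer with wave admittance $\nu_0$ and round-trip time $t_0$.

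Accordingly, place in front of the 2D system layers of refractive index $n_l=\Gamma\nu_l$ and thickness $ct_0/2n_l$, where $l=0,\dots,N-1$ is counted from $z=0$ towards medium 1. Take $\Gamma$ so large that $n_l^2>\max(\varepsilon_1,1)$ for all $l\le N$. Medium 2 directly adjoins the 2D system.

Join the last layer to medium 1 by a transition region of thickness $\ell$, whose index falls smoothly from $n_N=\Gamma\nu_N$ to $\sqrt{\varepsilon_1}$. This region has no turning points. By the WKB estimate [15], its reflection is $O(1/\ell)$ for both polarisations, uniformly over the band and over $\Theta$. For each $\Gamma$ we make this reflection as small as we wish, and then replace the smooth profile by a sufficiently fine finite staircase.

Now let $\Gamma\to\infty$ with $t_0$ and $\nu_l$ fixed. The wave admittances $(n_l^2-n_x^2)^{1/2}$ and $n_l^2(n_l^2-n_x^2)^{-1/2}$ both equal $\Gamma\nu_l[1+O(\Gamma^{-2})]$, and the round-trip phases tend to $\omega t_0$. The admittances $Y_j^{(2)}$ remain bounded on $\Theta$. Therefore $Y_j/\Gamma\to V_0(e^{i\omega t_0})$ and, the stack being lossless, $f_j\to1$, uniformly in $\omega$ and $\theta$. By (3), $R_{sp}$ can be brought arbitrarily close to $\rho^2(w(\omega))$. This completes the proof of (A).

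The mechanism is simplest for the limiting band $0<\omega<2\omega_c$, where

$$w=\sqrt{\omega_c^2-\omega^2/4}-i\omega/2 .$$

This is the impedance of an infinite $LC$ ladder whose first inductance is the inertia of the 2D electrons. Throughout the pass band of the ladder, the modulus of its impedance equals $\omega_c$, the Hall resistance in these units.

We turn to the effect of electron scattering, $\gamma>0$. Let

$$R_*=\frac{\Omega-\gamma}{\Omega+\gamma},\qquad 0<R<R_*,\qquad r=\sqrt R ,$$

and let $K$ be the part of the half-plane $\mathrm{Re}\,w>0$ where $\rho(w)\ge r$. Let $h(w)$ be the bounded function that is harmonic in the rest of the half-plane, equals 1 on $K$, and vanishes on the imaginary axis. Define

$$\Delta(R)=\frac\pi2\lim_{w\to+\infty}w\,h(w). \tag{12}$$

**(B)** *One always has $R_{sp}\le R_*$. In scans (a) and (b), the frequencies at which $R_{sp}\ge R$ have total length at most $\Delta(R)$. Conversely, for any band narrower than $\Delta(R)$ there is a design with $R_{sp}>R$ on the whole band for all $\theta\in\Theta$. Moreover,*

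$$\frac{\pi\Omega}{F(\vartheta,k_1)}\le\Delta(R)\le\frac{\pi\Omega}{F(\vartheta,k_2)},\qquad \sin\vartheta=\frac{\Omega r}{\omega_c-\gamma r}, \tag{13}$$

*where $F(\vartheta,k)=\int_0^\vartheta(1-k^2\sin^2t)^{-1/2}dt$ and*

$$k_1^2=\frac{\gamma(\gamma+\omega_cr)(\omega_c-\gamma r)}{\Omega^2[\omega_c(1-r^2)-\gamma r]},\qquad k_2=\frac{\gamma(\omega_c-\gamma r)}{\Omega(\omega_c-\Omega r)} .$$

The value $R_*$ is the single-frequency limit of [6]. It appears here as the end point of the efficiency–bandwidth curve $\Delta(R)$.

For the proof, introduce

$$X=\frac{\mathrm{Im}\,w}{\mathrm{Re}\,w},\qquad S=\frac{|w|^2-\Omega^2}{2\Omega\,\mathrm{Re}\,w},\qquad T=\frac{|w|^2+\Omega^2}{2\Omega\,\mathrm{Re}\,w}=\sqrt{1+X^2+S^2}.$$

The pair $(X,S)$ maps the half-plane one-to-one onto the plane. Since $|w+\gamma\pm i\omega_c|^2=2\,\mathrm{Re}\,w\,(\Omega T+\gamma\pm\omega_cX)$, we have

$$\omega_c^2/\rho^2=(\Omega T+\gamma)^2-\omega_c^2X^2=(\gamma T+\Omega)^2+\omega_c^2S^2. \tag{14}$$

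The right side is smallest at $w=\Omega$, which gives $\rho^2\le R_*$. By (14), the set $K$ is given by

$$T^2\le g(X^2)\equiv\Omega^{-2}\Big(\omega_c\sqrt{X^2+r^{-2}}-\gamma\Big)^2 .$$

The function $g$ is convex, with $0<g'<\omega_c^2/\Omega^2<1$ and $g(0)>1$. Hence $K$ is bounded by the regular analytic oval $S^2=g(X^2)-1-X^2$.

The rest of the half-plane is doubly connected. Map it conformally by $\Lambda(w)$ onto an annulus $q<|\Lambda|<1$, with the imaginary axis going to the unit circle and $\Lambda(\infty)=1$. Then $h=\ln|\Lambda|/\ln q$ outside $K$. By the reflection principle,

$$\frac{\ln\Lambda}{\ln q}=\frac Cw+O(w^{-2}),\qquad C=\frac{2\Delta}{\pi}.$$

The function $h$ is superharmonic in the whole half-plane. By (5), $h(w(\omega))=1$ wherever $R_{sp}\ge R$. Inequality (7) with $U=h$ now proves the upper bound.

For the converse, note that $\Lambda^{-1}$ continues analytically a short way across the inner circle, with values in the interior of $K$. In (10) take $0\le\chi\le1+\beta$, with $\chi=1+\beta$ on the band and $I<2\Delta$. This is possible for small $\beta>0$ because the band is narrower than $\Delta$. Set

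$$w=\Lambda^{-1}\big(q^{\Psi}\big).$$

This function is analytic, has a positive real part, and is real on the imaginary axis by the symmetry of $K$. It satisfies $\rho(w)>r$ on the band, and $w(i\xi)/\xi\to\pi C/I>1$. Thus $\mathcal Y=1/(w+i\omega)$ has all the properties used in the synthesis above, which yields the required design.

To obtain (13), we compare $K$ with the ellipses

$$\frac{S^2}{T_0^2-1}+\frac{k^2X^2}{T_0^2-k^2}\le1,\qquad\text{that is,}\qquad T^2\le T_0^2+\frac{T_0^2(1-k^2)}{T_0^2-k^2}X^2 . \tag{15}$$

On the boundary of such an ellipse, $T$ runs from $T_0$ to $T_0/k$. Substitute $w=\Omega(1+\mathrm{cn}\,u)/\mathrm{sn}\,u$, with modulus $k$ and $u=u_1+iu_2$. The addition theorems give

$$X=-\frac{\mathrm{dn}\,u_1\,\mathrm{sn}\,u_2}{\mathrm{sn}\,u_1\,\mathrm{dn}\,u_2},\qquad S=\frac{\mathrm{cn}\,u_1\,\mathrm{cn}\,u_2}{\mathrm{sn}\,u_1\,\mathrm{dn}\,u_2},$$

where the functions of $u_2$ have the complementary modulus. The lines $u_1=\mathrm{const}$ therefore trace the nested ellipses (15) with $T_0=1/\mathrm{sn}\,u_1$. The line $u_1=0$ gives the imaginary axis, and $w\sim2\Omega/u$ as $u\to0$. For an ellipse with $T_0=1/\sin\vartheta$ we thus have $h=u_1/F(\vartheta,k)$, and (12) equals $\pi\Omega/F(\vartheta,k)$.

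Take $T_0^2=g(0)$, which is the choice of $\vartheta$ in (13). Replacing the convex function $g$ by its tangent at zero, of slope $\omega_c(\omega_c-\gamma r)/\Omega^2$, gives an ellipse contained in $K$, with $k=k_1$. Replacing $g$ by its chord up to the point where $S=0$ gives an ellipse containing $K$. At that point $T=(\omega_c-\Omega r)/\gamma r$ by (14), so this ellipse has $k=k_2$. By the maximum principle, (12) increases with the set. This proves (13) and completes the proof of (B).

As $\gamma\to0$, both sides of (13) tend to $\pi\omega_c/\arcsin\sqrt R$, in agreement with (A). As $R\to R_*$, they give

$$\Delta(R)\sim\frac{2\pi\Omega}{\ln[1/(R_*-R)]},$$

so the bandwidth closes only logarithmically at the limit of [6]. The frequency and scattering rate of Fig. 5 in [2] correspond to $\omega_c\tau\approx115$. For this value $R_*=0.983$, and (13) gives

$$2.77<\Delta(0.80)/\omega_c<2.80,\qquad 2.15<\Delta(0.95)/\omega_c<2.21 .$$

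The high density used in the designs cannot be avoided altogether. Consider normal incidence with $\gamma=0$, and suppose that $\varepsilon(i\xi)\ge1$ everywhere, as holds for ordinary dielectrics and metals. At imaginary frequency, a layer transforms an admittance into a value between that admittance and its own index. Hence $Y_j^{(1,2)}(i\xi)\ge1$ and $\xi<w(i\xi)\le\xi+\Gamma/2$. Since $\varphi$ is bounded and harmonic,

$$2\arctan\frac{\omega_c}{w(i\xi)}=\frac2\pi\int_0^\infty\frac{\xi\,\varphi\,d\omega}{\omega^2+\xi^2}.$$

Let $\varphi_0=\pi$ for $\omega<\omega_c$ and $\varphi_0=0$ for $\omega>\omega_c$. The limit $\xi\to\infty$ and the value $\xi=\omega_c$ give, respectively,

$$\int_0^\infty(\varphi_0-\varphi)\,d\omega=0,\qquad \int_0^\infty(\varphi_0-\varphi)\frac{2\omega_c^2\,d\omega}{\omega^2+\omega_c^2}\le\frac{\pi\Gamma}{2}.$$

Subtract the first relation from the second. The resulting integrand is non-negative, and $|\varphi_0-\varphi|\ge\arcsin\sqrt{R_{sp}}$. Therefore

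$$\int_0^\infty\frac{|\omega^2-\omega_c^2|}{\omega^2+\omega_c^2}\,\arcsin\sqrt{R_{sp}}\,d\omega\le\frac{\pi\Gamma}{2}. \tag{16}$$

For $\Gamma\ll\omega_c$, total conversion is thus confined to a width of at most about $2\sqrt{\Gamma\omega_c}$ near the cyclotron resonance. A band of width comparable to $\omega_c$ requires $\Gamma$ to be at least comparable to $\omega_c$.

The results have three limitations. First, the designs show that (8) and (12) cannot be improved, but they use unbounded permittivities, densities and numbers of layers. The optimum for a given set of materials is not determined here. Second, in scan (c) the designs still apply while (7) carries a factor of two, so the largest bandwidth is located only between $\Delta$ and $2\Delta$. Third, birefringent or patterned structures, and structures with several electron layers, are not covered.

Note finally that expression (3) is symmetric in $p$ and $s$. Hence $R_{ps}=R_{sp}$ at every angle, and all the results hold equally for an $s$-polarised incident wave.
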